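# Passive Piecewise-Linear Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit of ideal diodes and passive linear elements has a behaviour that is piecewise-linear and monotone. We settle the converse question: which maximal monotone piecewise-linear relations can be built in this way? Such a relation can be built exactly when it has a piecewise-linear lossless dilation. On a bounded operating region, this holds exactly when its relation of zero incremental power reaches its transitive closure in finitely many steps. Every strictly passive relation can be built, but an explicit two-port cannot.

We then apply the theory to neural networks. Every piecewise-linear map from a polytope in $\mathbb R^n$ to $\mathbb R^m$ with Lipschitz constant below $1$ is computed *exactly* by a ReLU network of width $4n+m+3$ whose weights have spectral norm at most $1$. At Lipschitz constant $1$ this fails for all the usual architectures.

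**Keywords:** piecewise-linear · network synthesis · monotone relation · Lipschitz network

## 1 Introduction

A physical law limits what a system can do, and a synthesis theorem says that there is no other limit. Linear circuits are the model case. A memoryless linear multiport never generates incremental power precisely when it can be assembled from positive resistors, transformers, gyrators and constant sources [4].

The simplest nonlinear component is the ideal diode. Adding diodes makes the behaviour piecewise-linear (pl), and it remains *monotone*: $\langle v-v',i-i'\rangle\ge0$ for any two voltage–current pairs. The analysis of such circuits goes back to Duffin [10], Dennis [9] and Minty [18], and the closure properties of maximal monotone pl relations are still being worked out [16]. The synthesis problem asks whether every relation of this kind comes from a circuit. For one port the answer is classically yes [8]. For several ports we know of no earlier answer.

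Without passivity, the situation is understood. Eaves and Lemke [11] reduce pl systems to complementarity problems. Boisseau and Piedeleu [6] show that one diode, together with arbitrary affine wiring, generates all pl relations. Their method has three steps. 1) Write a pl relation as a union of polyhedra. 2) Split cases until everything in sight is described over one hyperplane arrangement. 3) Let the theory of convex polyhedra do the rest. Their wiring copies and amplifies signals freely, so it says nothing about passive circuits.

In this paper we study the passive analogue of their result. The obstacle is that power is quadratic, so polyhedral theory does not apply to it. Once all dissipation has been turned into extra outputs, however, the remaining power is affine on each piece. Farkas' lemma then produces a circuit with one diode per half-space. The problem becomes whether dissipation can be turned into outputs using finitely many pieces. We determine when it can (Theorems 2 and 3). It always can under strict passivity (Theorem 4), and an irrational rotation can prevent it (Theorem 5).

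The same question arises for neural networks that are 1-Lipschitz by construction. Anil, Lucas and Grosse [2] asked whether networks with weights of spectral norm at most $1$ approximate all 1-Lipschitz functions; see also [22]. Goujon [13] and Murari, Furuya and Schönlieb [21] recently proved that they do, for vector-valued maps as well. Those are theorems about uniform approximation. To our knowledge, exact representation in several variables was known only for scalar functions under other norm constraints, as in [20]. We obtain exact representation under the spectral constraint, with a width independent of the target (Theorem 6), and show that its hypothesis is sharp.

*Outline.* Section 2 fixes the definitions. Section 3 reduces synthesis to the existence of a lossless dilation, and Section 4 characterises when one exists. Section 5 gives realisable classes and the counterexample. Section 6 treats neural networks.

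## 2 Preliminaries

### 2.1 Piecewise-Linear Maps

Norms are Euclidean, and $\Delta$ denotes the difference between the values of a quantity at two given points. A map is *nonexpansive* if its Lipschitz constant is at most $1$. A *polyhedron* is a finite intersection of closed half-spaces, a *polytope* is a bounded polyhedron, and a *pl set* is a finite union of polyhedra.

Throughout, $X\subseteq\mathbb R^n$ is a polyhedron with non-empty interior, possibly all of $\mathbb R^n$. A map on $X$ is *pl* if $X$ is a finite union of polyhedra on each of which the map is affine.

We use the normal form of [6] in semantic terms. Given finitely many pl maps, pool the hyperplanes that define their pieces. These cut $X$ into finitely many closed, full-dimensional *cells*. An interior point of a cell lies in some piece of each map, and that piece contains the whole cell. So all the maps are affine on every cell. If $X$ is bounded, the cells can be refined to a triangulation.

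We also need four standard facts; see [25] for the first two.

- **(F1)** Linear images of polyhedra are polyhedra. So is the closed convex hull of a pl set.
- **(F2)** (Farkas) An affine function that is non-negative on a non-empty polyhedron $\{H_1\ge0,\dots,H_N\ge0\}$ equals $c+\sum_j\lambda_jH_j$ for some $c,\lambda_j\ge0$.
- **(F3)** A distance-preserving map between subsets of Euclidean spaces extends to an affine isometry on the affine hull of its domain.
- **(F4)** A continuous function on $X$ is convex if it is convex on each cell and its normal derivative never decreases across a wall between cells. (Check segments that avoid the faces of codimension two, and take limits.)

### 2.2 Passive Networks

A relation $R\subseteq\mathbb R^n\times\mathbb R^n$ is *monotone* if $\langle\Delta v,\Delta i\rangle\ge0$ for any two points $(v,i)$ of $R$. It is *maximal monotone* if no larger relation is monotone.

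**Definition 1.** A *passive network* with $n$ ports and $N$ diodes is a monotone affine subspace $\Lambda\subseteq\mathbb R^{n+N}\times\mathbb R^{n+N}$. Its *behaviour* is the set of $(v,i)$ such that $((v,s),(i,\lambda))\in\Lambda$ for some $s,\lambda\ge0$ with $s_j\lambda_j=0$ for all $j$.

Here $\Lambda$ is the linear multiport left when the diodes are pulled out, $s$ lists their reverse voltages, and $\lambda$ lists their forward currents. The behaviour is monotone, because $\langle\Delta s,\Delta\lambda\rangle\le0$.

It is easier to calculate with the *waves* $x=v+i$ and $y=v-i$, for which
$$|\Delta x|^2-|\Delta y|^2=4\langle\Delta v,\Delta i\rangle .$$
By Minty's theorem [19], $R$ is maximal monotone exactly when, in these coordinates, it is the graph of a nonexpansive map $f_R:\mathbb R^n\to\mathbb R^n$. With $a=s-\lambda$, the diode conditions say that $s+\lambda=\operatorname{abs}a$, the coordinatewise absolute value.

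**Definition 2.** A *circuit* with $N$ diodes is a nonexpansive affine map $U:\mathbb R^{n+N}\to\mathbb R^{m+N}$. A *solution* is a triple $(x,a,y)$ with
$$U(x,\operatorname{abs}a)=(y,a).$$
The circuit *realises* $f:X\to\mathbb R^m$ if every $x\in X$ has a solution with $y=f(x)$.

**Proposition 1.** *A maximal monotone $R$ is the behaviour of a passive network with $N$ diodes iff $f_R$ is realised on $\mathbb R^n$ by a circuit with $N$ diodes.*

*Proof.* In waves, $\Lambda$ is the graph of a nonexpansive affine map defined on an affine subspace. Precomposing with the orthogonal projection onto that subspace gives a circuit that keeps all solutions. Conversely, the graph of a circuit realising $f_R$ is a passive network. Its behaviour is monotone and contains $R$, so it equals $R$. ∎

Circuits are also instances of the Lipschitz-bounded equilibrium networks of [23].

### 2.3 Euclidean Polyhedra

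The one deep result that we import is due to Zalgaller [26] in low dimension and Krat [15] in general; see [17, Sections 1 and 2].

**Theorem 1 (Zalgaller–Krat).** *Take a finite simplicial complex of dimension at most $d$. Give each simplex a Euclidean metric, so that the metrics agree on common faces. Then there is a map from the complex to $\mathbb R^d$ that preserves distances on each simplex of some finite subdivision.*

## 3 Lossless Dilations

**Definition 3.** A map $F$ on $X$ is *lossless* if $X$ is a finite union of polyhedra on each of which $F$ preserves distances. A *lossless dilation* of $f$ is a lossless map of the form $F=(f,g)$.

A lossless map is pl by (F3). It is nonexpansive because $X$ is convex.

The extra output $g$ will be what the resistors absorb. For a circuit $U$ with linear part $U_0$, attach to each solution the vector
$$r=(I-U_0^{\top}U_0)^{1/2}(x,\operatorname{abs}a).$$

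**Lemma 1.** *Any two solutions satisfy $|\Delta y|^2+|\Delta r|^2\le|\Delta x|^2$. Equality holds if their vectors $a$ lie in a common closed orthant.*

*Proof.* By the definition of $r$,
$$|\Delta x|^2+|\Delta\operatorname{abs}a|^2=|\Delta y|^2+|\Delta a|^2+|\Delta r|^2 .$$
Moreover $|\Delta\operatorname{abs}a|\le|\Delta a|$, with equality on an orthant. ∎

In particular, $x$ determines both $y$ and $r$.

**Theorem 2.** *A map $f:X\to\mathbb R^m$ is realisable iff it has a lossless dilation. If it is realised with $N$ diodes, it has a dilation with at most $2^N$ pieces.*

*Proof.* Suppose that $U$ realises $f$, and let $g(x)$ be the value of $r$ at $x$. For each orthant $O$, the solutions with $x\in X$ and $a\in O$ form a polyhedron. By (F1), so does its projection $X_O$ to $X$. These $2^N$ polyhedra cover $X$, and $(f,g)$ preserves distances on each by Lemma 1.

Conversely, let $F=(f,g)$ be lossless. Put
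$$\psi(x)=\tfrac12\big(|x|^2-|F(x)|^2\big),\qquad \Phi(x)=(x,F(x),\psi(x)).$$
On each piece the quadratic part of $\psi$ cancels, so $\Phi$ is pl. By (F1), the closed convex hull of $\Phi(X)$ is a polyhedron $\{H_1\ge0,\dots,H_N\ge0\}$. Set $s_j(x)=H_j(\Phi(x))\ge0$.

Now consider
$$K(x,x')=\tfrac12\big(|\Delta x|^2-|\Delta F|^2\big)=\psi(x)+\psi(x')-\langle x,x'\rangle+\langle F(x),F(x')\rangle .\tag{1}$$
For fixed $x'$, this is an affine function of $\Phi(x)$. It is non-negative on $\Phi(X)$, hence on the hull. By (F2) there are $c\ge0$ and $\lambda(x')\ge0$ such that
$$K(x,x')=c+\langle s(x),\lambda(x')\rangle\quad\text{for all }x\in X.$$
Taking $x=x'$ gives $c=0$ and $s_j(x')\lambda_j(x')=0$ for every $j$. Therefore
$$\langle\Delta s,\Delta\lambda\rangle=-K(x,x')-K(x',x)=|\Delta F|^2-|\Delta x|^2 .$$

Let $a=(s-\lambda)/2$, so that $\operatorname{abs}a=(s+\lambda)/2$. Then $|\Delta\operatorname{abs}a|^2-|\Delta a|^2=\langle\Delta s,\Delta\lambda\rangle$, and hence
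$$|\Delta x|^2+|\Delta\operatorname{abs}a|^2=|\Delta F|^2+|\Delta a|^2 .$$
So the assignment $(x,\operatorname{abs}a(x))\mapsto(F(x),a(x))$ preserves distances. Extend it by (F3), precompose with the orthogonal projection onto the affine hull of its domain, and delete the coordinates of $g$. The result is a circuit that realises $f$. ∎

*Remark 1.* Reducing a passive system to a lossless one is the idea of Darlington synthesis [4]. The last step of the proof is the "lurking isometry" argument of operator theory [1]. A related convexification of the graph of a nonexpansive map appears in [3].

## 4 The Theory of Passive Relations

### 4.1 Tight Pairs

Let $f:X\to\mathbb R^m$ be pl and nonexpansive.

**Definition 4.** Two points of $X$ form a *tight pair* if $|\Delta f|=|\Delta x|$. We write $L$ for this reflexive and symmetric relation, $L^k$ for its $k$-fold composite, and $L^*$ for its transitive closure.

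For $f=f_R$, tightness means $\langle\Delta v,\Delta i\rangle=0$.

**Lemma 2.** *Suppose that $f$ is realised with $N$ diodes.*

1. *A subset of one $L^*$-class in which no two distinct points form a tight pair has at most $2^N$ elements.*
2. *$L^k=L^{k+1}$ for $k=2^{N+1}$.*

*Proof.* Take a dilation $(f,g)$ with at most $2^N$ pieces. It is nonexpansive, so $g$ agrees on tight pairs and is constant on each class. Two points of one class that lie in one piece therefore satisfy $|\Delta f|=|\Delta x|$. This proves the first claim.

In a shortest chain of tight pairs between two points, the points of even index satisfy the hypothesis of the first claim. So the chain has fewer than $2^{N+1}$ steps. ∎

### 4.2 Realisation Theorem

We will prove that on a polytope the second condition is also sufficient. The plan is to collapse the tight directions in each cell, glue the results, and apply Theorem 1. The gluing is controlled by the next lemma. It is a pl relative of Brumfiel's quotient theorem [7] and of the finite-orbit case of the theory of systems of isometries [12].

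The *carrier* of a point in a triangulation is the smallest closed simplex containing it.

**Lemma 3.** *Let $Q$ be a compact pl set. Let $E$ be an equivalence relation on $Q$ that is the union of the graphs of a finite set $\Gamma$ of isometries between polytopes in $Q$. Given finitely many pl subsets of $Q$, there is a triangulation of $Q$ in which they are subcomplexes and which satisfies:*

$(*)$ *if $z\,E\,z'$, then some isometry whose graph lies in $E$ maps the carrier of $z$ onto the carrier of $z'$, and maps $z$ to $z'$.*

*Proof.* We use induction on $d=\dim Q$, the empty case being trivial. Fix a triangulation $T_0$ in which the given subsets are subcomplexes.

Each class of $E$ is finite. Let $Z$ be the set of lexicographically least points of the classes. It is obtained by removing from $Q$ the sets $\{z:\gamma(z)<_{\rm lex}z\}$, so it is a Boolean combination of polyhedra. We can thus partition $Z$ into finitely many relatively open simplices $C$, each contained in or disjoint from each of the sets
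$$\operatorname{dom}\gamma,\qquad\{\gamma=\gamma'\},\qquad\gamma^{-1}(\omega),$$
for $\gamma,\gamma'\in\Gamma$ and $\omega$ an open simplex of $T_0$.

The sets $\gamma(C)$ with $C\subseteq\operatorname{dom}\gamma$ cover $Q$. Two of them that meet are equal. Indeed, if $\gamma(z)=\gamma'(z')$ with $z,z'\in Z$, then $z=z'$, and so $\gamma=\gamma'$ on the simplex $C$ containing $z$.

Call those of dimension $d$ the *top simplices*. Each lies in an open $d$-simplex of $T_0$, so it is open in $Q$. The complement $Q'$ of their union is therefore a compact pl set of smaller dimension. It is a union of $E$-classes, and it contains the boundary of every top simplex.

Apply the induction hypothesis to $Q'$, with these boundaries and the traces of the given subsets. Then cone the boundary of each top simplex from its barycentre. This triangulates $Q$, and the given subsets are subcomplexes.

It remains to check $(*)$ for related points $z=\gamma(z_0)$ and $z'=\gamma'(z_0)$ of top simplices, where $z_0\in Z$. The isometry $\theta=\gamma'\gamma^{-1}$ maps one closed top simplex onto the other. It matches their barycentres, and its graph lies in $E$. So it suffices to show that $\theta$ maps each simplex $\omega$ of the triangulated boundary onto a simplex.

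At each relative interior point of $\omega$, property $(*)$ for $Q'$ gives an isometry of $\omega$ onto a simplex that agrees with $\theta$ at that point. There are finitely many such isometries, and each agrees with $\theta$ on an affine subset. Finitely many proper affine subsets cannot cover the relative interior of $\omega$. So one of these isometries equals $\theta$ on $\omega$. ∎

**Lemma 4.** *Let $Q\subseteq\mathbb R^n$ and $E$ be as in Lemma 3. There is an $E$-invariant map $g_0:Q\to\mathbb R^n$ that preserves distances on each simplex of some triangulation of $Q$.*

*Proof.* Take the triangulation of Lemma 3 and subdivide it barycentrically, which preserves $(*)$. Label each new vertex by the dimension of the simplex of which it is the barycentre. Related vertices have equal labels, while the vertices of one simplex have distinct labels. By $(*)$, no two distinct points of a closed simplex are related.

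So $Q/E$ is a finite complex of embedded Euclidean simplices, glued along faces by isometries. One more barycentric subdivision makes it a simplicial complex. Apply Theorem 1 and compose with the quotient map. ∎

**Theorem 3 (Realisation).** *Let $X$ be a polytope and $f:X\to\mathbb R^m$ be pl and nonexpansive. The following are equivalent.*

1. *$f$ is realisable.*
2. *$L^k=L^{k+1}$ for some $k$.*
3. *$f$ has a lossless dilation $(f,g)$ with $g:X\to\mathbb R^n$.*

*Proof.* Lemma 2 gives $1\Rightarrow2$ and Theorem 2 gives $3\Rightarrow1$. Assume 2, so that $L^*=L^k$.

Choose $\nu$ hyperplanes such that $f$ is affine on every cell $\sigma$, with linear part $A_\sigma$. Let $B_\sigma$ be an affine map with linear part $(I-A_\sigma^\top A_\sigma)^{1/2}$. Then
$$|\Delta B_\sigma|^2=|\Delta x|^2-|\Delta f|^2\quad\text{on }\sigma.\tag{2}$$
Choose the translations so that the polytopes $B_\sigma(\sigma)$ are disjoint, and let $Q$ be their union.

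By (2), the rule $B_\sigma x\mapsto B_\tau x$ for $x\in\sigma\cap\tau$ is a well-defined isometry $\gamma_{\sigma\tau}$ between polytopes in $Q$. Let $E$ be the equivalence relation that these isometries generate.

We claim that composites of bounded length already give all of $E$. Let $x\in\sigma$ and $x'\in\tau$ satisfy $B_\sigma x\;E\;B_\tau x'$. By (2), two points of a cell $\rho$ are tight iff $B_\rho$ identifies them. Hence $x\,L^*\,x'$, and so $x$ and $x'$ are joined by $k$ tight pairs.

On the segment between the points of a tight pair, $f$ preserves distances, by the triangle inequality. The hyperplanes split this segment into at most $\nu+1$ subsegments, each inside a cell. We obtain points $x=z_0,\dots,z_l=x'$, with $l\le k(\nu+1)$, and cells $\rho_j\ni z_{j-1},z_j$ such that
$$B_{\rho_j}z_{j-1}=B_{\rho_j}z_j .$$
The $l+1$ isometries $\gamma_{\sigma\rho_1},\gamma_{\rho_1\rho_2},\dots,\gamma_{\rho_l\tau}$ carry $B_\sigma x$ to $B_\tau x'$. This proves the claim.

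So Lemma 4 applies. Define $g(x)=g_0(B_\sigma x)$ for $x\in\sigma$. This is consistent on overlaps because $g_0$ is $E$-invariant. Each $\sigma$ is a finite union of polytopes on which $|\Delta g|=|\Delta B_\sigma|$. By (2), the map $(f,g)$ is lossless. ∎

## 5 Generating Passive Relations

We now test the criteria on natural classes of relations. In this section $R$ is always maximal monotone and pl.

### 5.1 One-Ports and Controlled Multiports

If $n=1$, integrating $g'=(1-|f'|^2)^{1/2}$ gives a lossless dilation of any nonexpansive pl map. This recovers the classical synthesis of one-ports.

For general $n$, suppose that $\langle\Delta v,\Delta i\rangle=0$ always forces $\Delta v=0$, or always forces $\Delta i=0$. Then $L$ is transitive, and Theorem 3 realises $f_R$ on every polytope. This covers all strictly monotone relations, and all pl gradients of differentiable convex functions.

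### 5.2 Strictly Passive Multiports

Call $R$ *strictly passive* if $\langle\Delta v,\Delta i\rangle\ge c(|\Delta v|^2+|\Delta i|^2)$ for some $c>0$. In waves, this says that $\operatorname{Lip}(f_R)<1$. Here we need no bound on the operating region.

**Theorem 4.** *Every pl map $f:\mathbb R^n\to\mathbb R^m$ with $\operatorname{Lip}(f)<1$ is realisable. In particular, every strictly passive $R$ is the behaviour of a passive network.*

*Proof.* Write $f(x)=A_\sigma x+b_\sigma$ on each cell $\sigma$. Let $\hat\sigma$ be the closed cone over $\sigma\times\{1\}$. These cones cover the half-space $\{(x,t):t\ge0\}$.

The linear maps $A_\sigma x+b_\sigma t$ agree where the cones overlap. For $t>0$ this is clear. If $(\xi,0)\in\hat\sigma\cap\hat\tau$, pick $x\in\sigma$ and $x'\in\tau$. Then $f(x+c\xi)-f(x'+c\xi)$ stays bounded as $c\to\infty$, so $A_\sigma\xi=A_\tau\xi$.

Since $\|A_\sigma\|<1$, for large $M$ the quadratic forms
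$$q_\sigma(x,t)=|x|^2-|A_\sigma x+b_\sigma t|^2+Mt^2$$
are all positive definite. They agree on each intersection of two cones, hence on its linear span.

Triangulate $[-1,1]^n\times[0,1]$ so that the origin is a vertex and each simplex lies in one cone. Give each simplex the corresponding metric $q_\sigma$, and apply Theorem 1. Translate the resulting map so that it vanishes at the origin, and extend its restriction to a small neighbourhood of the origin by positive homogeneity.

We obtain a map $\hat g$ that is linear on finitely many cones covering the half-space, and isometric on each for the relevant $q_\sigma$. On each corresponding piece of $\mathbb R^n$, the map $g(x)=\hat g(x,1)$ satisfies
$$|\Delta g|^2=q_\sigma(\Delta x,0)=|\Delta x|^2-|\Delta f|^2 .$$
Conclude by Theorem 2 and Proposition 1. ∎

Completing a short map to a piecewise isometry in this way is a known device in polyhedral geometry [17].

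### 5.3 A Two-Port That Cannot Be Built

Fix $\alpha\in(0,1)$. For $u\in[0,1]$ put
$$d_+(u)=\tfrac12-\operatorname{dist}(u,\{0,1\}),\qquad d_-(u)=\tfrac12-\operatorname{dist}(u,\{0,\alpha,1\}).$$
On the box $[0,1]\times[-1,1]$ define
$$\varphi_\alpha(u,w)=u^2+w^2+2|w|\,d_\pm(u)+2|u-\alpha| ,$$
where $\pm$ is the sign of $w$. Set $\varphi_\alpha=+\infty$ outside the box.

Cut the box along $w=0$ and along $u=\frac\alpha2,\ \alpha,\ \frac12,\ \frac{1+\alpha}2$. On each resulting rectangle $d_\pm$ has slope $1$ or $-1$. So there $\varphi_\alpha$ is an affine function plus $(u+w)^2$ or $(u-w)^2$.

Across $w=0$ the normal derivative increases by $2(d_++d_-)\ge0$. The only concave corner of $d_\pm$ is that of $d_-$ at $\alpha$. It lowers the normal derivative by $4|w|\le4$, and the term $2|u-\alpha|$ raises it by $4$. By (F4), $\varphi_\alpha$ is convex.

Let $R_\alpha$ be the graph of $\partial\varphi_\alpha$, with voltage $v=(u,w)$. As the subdifferential of a closed, proper, convex, piecewise linear-quadratic function, it is maximal monotone and pl [24, 12.17 and 12.30].

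**Theorem 5.** *If $\alpha$ is irrational, $R_\alpha$ is not the behaviour of any passive network. Its wave map is not realisable even on a sufficiently large square. If $\alpha$ is rational with reduced denominator $b$, any network for $R_\alpha$ has at least $\log_2b$ diodes.*

*Proof.* For a point $v$ of a closed rectangle, the gradient at $v$ of that rectangle's quadratic formula is a subgradient of $\varphi_\alpha$, being a limit of gradients. We use only points of $R_\alpha$ of this kind, and they form a bounded set.

Two such points with the same $v$ are tight. For two points given by the same rectangle, $\langle\Delta v,\Delta i\rangle=2(\Delta u\pm\Delta w)^2$. This vanishes when $d_\pm(u)+|w|$ takes the same value at both. So all the points above a polygonal path lie in one $L^*$-class, provided that the path stays in one half of the box and keeps $d_\pm(u)+|w|$ constant.

In the upper half, such a path joins $(u,0)$ to $(1-u,0)$. In the lower half, one joins $(u,0)$ to $(\alpha-u,0)$ if $u\le\alpha$, and to $(1+\alpha-u,0)$ if $u\ge\alpha$. The composite of these two reflections is
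$$u\mapsto u+\alpha\pmod 1 .$$
So the points above an orbit of this rotation all lie in one class.

On the other hand, $\varphi_\alpha(u,0)=u^2+2|u-\alpha|$. Points above $(u,0)$ and $(u',0)$ therefore satisfy $\langle\Delta v,\Delta i\rangle\ge2(u-u')^2$, and are not tight when $u\ne u'$.

By Lemma 2, an orbit has at most $2^N$ elements. Orbits are infinite for irrational $\alpha$, and have $b$ elements otherwise. ∎

The number of pieces of $R_\alpha$ is bounded independently of $\alpha$. So the number of diodes cannot be bounded in terms of the number of pieces. The example also has a consequence in optimisation.

**Corollary 1.** *For irrational $\alpha$, the convex piecewise linear-quadratic function $\varphi_\alpha$ is not the value function of a convex quadratic program. That is, it is not of the form*
$$v\mapsto\min_z\{\theta(v,z):C(v,z)+e\ge0\}$$
*with $\theta$ a convex quadratic and $C$ linear.*

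*Proof.* We use Dennis's circuit reading of the optimality conditions [9]. For such a function, $i$ is a subgradient at $v$ iff there are $z$ and complementary $s,\lambda\ge0$ with
$$s=C(v,z)+e,\qquad(i,0)=\nabla\theta(v,z)-C^\top\lambda .$$
Any two solutions of these affine equations satisfy
$$\langle\Delta v,\Delta i\rangle+\langle\Delta s,\Delta\lambda\rangle=\langle\Delta(v,z),\Delta\nabla\theta\rangle\ge0 .$$
So the subdifferential is the behaviour of a passive network, and Theorem 5 applies. ∎

### 5.4 Conclusion

Monotonicity is the only limit on synthesis for one port, and it stops being so at two. The additional obstruction is delicate, since $(1-\varepsilon)f_R$ is realisable for every $R$ and every $\varepsilon\in(0,1)$.

Our results leave some questions open. The criterion of Theorem 2 holds on all of $\mathbb R^n$, but we prove that of Theorem 3 only on polytopes. We give no decision procedure for either. Our circuits may also use gyrators when the target relation is reciprocal.

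## 6 Case Study: Lipschitz Neural Networks

Circuits contain feedback, and feedforward networks do not. We show that on a polytope any slack in the Lipschitz constant pays for removing the feedback exactly. Density [13, 21] does not give this directly, since a small uniform error can have a large Lipschitz constant.

From now on $X$ is a polytope. A *program of width $w$* is a finite composite of self-maps of $\mathbb R^w$, each of which is a nonexpansive affine map or the projection onto a half-space. Conjugating a program by a scaling $z\mapsto cz$, with $c>0$, gives another program.

Up to affine isometries, projecting onto a half-space applies $\mathrm{ReLU}(t)=\max(t,0)$ to one coordinate. On a bounded set, biases can keep all other coordinates positive. So on such a set a program is an ordinary ReLU network of width $w$ whose weight matrices have spectral norm at most $1$.

We first show that small corrections are cheap. The proof uses running maxima as in [14].

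**Lemma 5.** *For each triangulation of $X$ there is a constant $B>0$ with the following property. Let $\chi:X\to\mathbb R$ be affine on every simplex, and let $c>0$ satisfy $c\ge B\operatorname{Lip}(\chi)$. Then some program of width $n+2$ maps $(cx,0,0)$ to $(0,0,\chi(x))$ for all $x\in X$.*

*Proof.* Choose affine functions $H_1,\dots,H_\nu$ with unit gradients whose zero sets contain all the $(n-1)$-simplices. Let $\Theta=\sum_j|H_j|$.

Suppose first that $\operatorname{Lip}(\chi)\le1$. Across a wall of the arrangement, the normal derivative of $\Theta$ rises by at least $2$, and that of $\chi$ changes by at most $2$. By (F4), both $\Theta$ and $\chi+\Theta$ are convex. Each is thus a maximum of affine functions, one per cell, with gradients of norm at most $\nu+1$.

Keep $x$ in $n$ coordinates. Accumulate the two maxima in the other two coordinates by updates
$$z\mapsto A(x)+\mathrm{ReLU}(z-A(x)),$$
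where $A$ ranges over those affine functions, and then subtract. This uses $D$ affine steps, each with Lipschitz constant at most $M\ge1$, where $D$ and $M$ depend only on the triangulation.

Rescale so that the state after $j$ affine steps is divided by $M^j$. Since ReLU commutes with positive scalings, we get a program that outputs $\chi(x)/B$, where $B=M^D$.

For general $\chi$, apply this to $B\chi/c$ and conjugate by the scaling $c$. ∎

**Theorem 6.** *Let $f:X\to\mathbb R^m$ be pl with $\operatorname{Lip}(f)<1$. Then $f$ is computed exactly on $X$ by a ReLU network of width $4n+m+3$ whose weight matrices all have spectral norm at most $1$.*

*Proof.* Choose $\kappa$ with $\operatorname{Lip}(f)<\kappa<1$. The map $f/\kappa$ has no tight pairs of distinct points. By Theorem 3 it has a lossless dilation $F:X\to\mathbb R^{m+n}$.

Triangulate $X$ so that $F$ preserves distances on each simplex. Let $V$ be the vertex set, $\mu_p\ge0$ the barycentric coordinate of $p\in V$, and $B$ the constant of Lemma 5. Define $\psi$ and $K$ as in (1). If $\mu_p(x)>0$, then $x$ and $p$ share a simplex. Hence
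$$K(x,p)\ge0,\qquad\mu_p(x)\ge0,\qquad K(x,p)\,\mu_p(x)=0.\tag{3}$$

*The path.* Fix $\delta\in(0,\frac12)$. For $t\in[\delta,1-\delta]$ let
$$P_t(x)=\Big(\sqrt{1-t}\,x,\ \ \sqrt t\,F(x),\ \ \frac t\delta+\frac\delta2\psi(x)\Big)\in\mathbb R^{2n+m+1}.$$
The first two blocks are the leapfrog motion used in [5]. The last coordinate is chosen so that
$$\big\langle\partial_tP_t(p),\,P_t(x)-P_t(p)\big\rangle=\tfrac12\big(-\langle p,x-p\rangle+\langle F(p),F(x)-F(p)\rangle+\psi(x)-\psi(p)\big)=\tfrac12K(x,p).\tag{4}$$
Since $P_t$ is affine on each simplex, $P_t(x)=\sum_q\mu_q(x)P_t(q)$.

*The registers.* We use a main register of dimension $2n+m+1$, a reservoir of dimension $n$, and a scratch register of dimension $n+2$. The total width is $4n+m+3$.

The reservoir holds a multiple $c_0x$ of the input. A rotation with the zeroed scratch register turns $(c_0x,0)$ into $(\sqrt{c_0^2-c^2}\,x,\ cx)$. So a call to Lemma 5 with parameter $c$ costs $c^2$ from the reservoir. Zeroing the scratch register afterwards is a nonexpansive linear map.

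*Initialisation.* Put $\sqrt{1-\delta}\,x$ in the first block of the main register. Compute each remaining coordinate of $P_\delta(x)$ by Lemma 5, and swap it into place. These coordinates have Lipschitz constants at most $\sqrt\delta$ or $\delta\operatorname{Lip}(\psi)/2$. The total cost is at most $C_0\delta$, with $C_0$ independent of $\delta$.

*One step.* Let $h=(1-2\delta)/J$ for an integer $J$. We advance $t$ from $\delta$ to $1-\delta$ in $J$ rounds, and in each round we move the vertices one at a time. Just before vertex $p$ moves, the main register holds
$$S(x)=\sum_q\mu_q(x)P_{t_q}(q),\qquad t_q\in\{t,t+h\},\quad t_p=t.$$
Put $d=(P_{t+h}(p)-P_t(p))/h$. Our task is to add $h\mu_p(x)d$ to $S(x)$. Define
$$\chi(x)=\tfrac12K(x,p)-\langle d,S(x)-P_t(p)\rangle-h(|d|^2+1)\mu_p(x).$$
This function is affine on each simplex. The paths $t\mapsto P_t(q)$ are smooth on $[\delta,1-\delta]$, so (4) shows that $\chi$ is $O(h)$ at every vertex. Hence $\operatorname{Lip}(\chi)\le C_\delta h$, where $C_\delta>0$ does not depend on $J$, $t$ or $p$.

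Compute $\chi(x)$ in the scratch register, at cost $(BC_\delta h)^2$. Then project the pair $(S,\chi)$ onto the half-space
$$\{(z,\zeta):\langle d,z-P_t(p)\rangle+\zeta\ge0\}.$$
At $(S(x),\chi(x))$ the defining function takes the value
$$\tfrac12K(x,p)-h(|d|^2+1)\mu_p(x).$$
By (3), its negative part is exactly $h(|d|^2+1)\mu_p(x)$. The normal vector is $(d,1)$, so the projection adds $h\mu_p(x)(d,1)$, as required. Zero the scratch register.

*The total cost.* After $J|V|$ steps the main register holds $P_{1-\delta}(x)$, which contains $\sqrt{1-\delta}\,f(x)/\kappa$. Since $Jh\le1$, the whole computation can be fed from one input $\beta x$ with
$$\beta^2=1-\delta+C_0\delta+|V|B^2C_\delta^2h .$$
Choose $\delta$ small, and then $J$ large, so that $\sqrt{1-\delta}\ge\kappa\beta$. Conjugating by a scaling gives a program that maps $x$ to
$$\frac{\sqrt{1-\delta}}{\kappa\beta}\,f(x).$$
The factor is at least $1$, so a final nonexpansive linear map returns $f(x)$. ∎

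**Corollary 2.** *For every pl map $f:X\to\mathbb R^m$, the infimum of the product of the spectral norms of the weights, over all ReLU networks of width $4n+m+3$ that compute $f$ on $X$, equals $\operatorname{Lip}(f)$.*

*Proof.* The product is always at least $\operatorname{Lip}(f)$. For $c>\operatorname{Lip}(f)$, apply Theorem 6 to $f/c$ and multiply the last layer by $c$. ∎

It is known that constrained ReLU networks cannot compute the absolute value exactly [2, 22]. Sorting and spline activations were proposed as remedies. The two-port of Section 5.3 defeats these too.

**Proposition 2.** *For irrational $\alpha$, the nonexpansive pl map $f_{R_\alpha}:\mathbb R^2\to\mathbb R^2$ is not computed, on a sufficiently large square, by any composite of the following layers:*

- *nonexpansive affine maps;*
- *coordinatewise nonexpansive pl activations;*
- *layers that sort groups of coordinates;*
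- *residual layers $x\mapsto x-\eta W^\top\mathrm{ReLU}(Wx+b)$ with $0\le\eta\|W\|^2\le2$ and $\eta\ge0$.*

*Proof.* Each layer has a lossless dilation. For an affine map with linear part $W$, append $(I-W^\top W)^{1/2}x$. For a coordinatewise activation, use Section 5.1 in each coordinate. Sorting is already lossless. For a residual layer, append $(2\eta I-\eta^2WW^\top)^{1/2}\,\mathrm{ReLU}(Wx+b)$.

If $(f_1,g_1)$ and $(f_2,g_2)$ are lossless, so is $(f_2f_1,\,g_2f_1,\,g_1)$. Hence every such composite has a lossless dilation, and is realisable by Theorem 2. Theorem 5 now gives the claim. ∎

Theorem 6 bounds the width but not the depth, which depends on the subdivision supplied by Theorem 1. We leave quantitative bounds on the depth for future work.
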